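# Matrix identities inside shortest counterexamples to grammar equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is a long-standing open problem whether one can decide that two context-free grammars assign the same multiplicity to every word. The problem contains equivalence of unambiguous grammars and of probabilistic grammars. We do not settle it. We prove two bounds on shortest counterexamples that hold for arbitrary weighted grammars over arbitrary fields.

Suppose that two inequivalent grammars have $s$ nonterminals in total. First, fix all letters of a shortest counterexample outside a window of length $2^{\Omega(sm^2)}$. Then the difference of the grammars, as a polynomial in the window, is an identity of $m\times m$ matrices. Second, if the grammars differ on block triangular matrices with $q$ diagonal blocks of size $m$, then they differ on a word of length $q\cdot 2^{O(sm^2)}$. In particular, if some counterexample has $q$ runs, then some counterexample has length $q\cdot 2^{O(s)}$.

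Both bounds come from a determinantal closed form for the dependence of an algebraic series on one window.

## 1 Introduction

If two context-free grammars disagree about the number of parse trees of some word, how long can the first such word be? A computable bound would make *multiplicity equivalence* decidable. It would do the same for equivalence of unambiguous grammars, and for equivalence of probabilistic pushdown automata [FJKW14].

Following Chomsky and Schützenberger [CS63], a grammar is a system of polynomial equations in noncommuting variables, and its multiplicities are the coefficients of a power series solution. The question is therefore about the order of vanishing of a nonzero noncommutative algebraic series. For commuting variables, zeroness is decidable [SS78]. Balaji, Clemente, Nosan, Shirmohammadi and Worrell [BCNSW23] used a singly exponential degree bound to place it in $\mathsf{coRP}^{\mathsf{PP}}$. They deduced the same for multiplicity equivalence restricted to a given bounded language $z_1^*\cdots z_q^*$. In the noncommutative setting, positive results are known for restricted models, most famously deterministic pushdown automata [Sén01].

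One can reduce to the commutative case by substituting $m\times m$ matrices for the letters, as in noncommutative identity testing [BW05, AJMR19]. If the difference of two grammars with $s$ nonterminals is nonzero on these matrices, then Bézout's inequality gives a counterexample of length at most $2^{sm^2}$. However, this needs small matrices to detect a *whole* counterexample. Matrix algebras satisfy polynomial identities [AL50], and no computable bound on the required $m$ is known.

We show that it is enough for small matrices to detect a single long *window* of a shortest counterexample, however complicated the rest of the word is.

### 1.1 Our results

Let $\mathbb K$ be a field and $\Sigma$ a finite alphabet. A *system of size $s$* is a set of equations

$$
y_i=\sum_{a\in\Sigma}c_{i,a}\,a+\sum_{j,k=1}^{s}c_{i,j,k}\,y_jy_k\qquad(1\le i\le s)
\tag{1}
$$

with coefficients in $\mathbb K$. It has a unique solution in $\mathbb K\langle\langle\Sigma\rangle\rangle$ without constant terms. A series $f$ *has size $s$* if it is a linear combination of the $y_i$. We write $f(w)$ for the coefficient of the word $w$.

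The difference of two weighted grammars in Chomsky normal form, with $s$ nonterminals in total, has size $s$. We call $w$ a *counterexample* if $f(w)\ne0$. Throughout, we put

$$
C(s,m)=2(s+3)^2\,m^4\,2^{(s+3)m^2}.
$$

**Theorem 1.1 (Long windows are identities).** *Let $f\neq0$ have size $s$, and let $D$ be the length of its shortest counterexamples. Let $m\ge1$ and $\ell>C(s,m)$. For all words $u,v$ with $|u|+\ell+|v|=D$, the polynomial*

$$
\sum_{z\in\Sigma^\ell}f(uzv)\,z
$$

*is a polynomial identity of $m\times m$ matrices.*

The threshold on $\ell$ does not depend on $D$, $u$ or $v$. The second theorem needs no assumption on the shortest counterexamples. Let $T_{q,m}$ be the algebra of block upper triangular matrices with $q$ diagonal blocks of size $m$.

**Theorem 1.2 (A multiplicity estimate linear in the number of blocks).** *Let $f$ have size $s$. If some homogeneous component of $f$ is not an identity of $T_{q,m}$, then such a component exists in degree less than $q\,(C(s,m)+1)$.*

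Applying Bézout's inequality directly to $T_{q,m}$ gives the bound $2^{O(sq^2m^2)}$.

**Remark 1.3.** Exponential dependence on $s$ is necessary, since $y_1=a$, $y_{i+1}=y_i^2$ gives $y_s=a^{2^{s-1}}$. The theorems fall short of deciding multiplicity equivalence. They leave open the case in which every long window is an identity at every matrix size that we test (see Section 6).

#### 1.1.1 Applications

**Run-length compression saves only a constant factor.** If the grammars differ on any word $z_1^{e_1}\cdots z_q^{e_q}$ with $|z_i|\le m$, they differ on a word of length less than $q(C(s,m)+1)$. The exponents $e_i$ may be arbitrary.

**Exponent of periodicity.** No shortest counterexample contains a power $z^e$ longer than $C(s,|z|)$. This is an analogue of the bound on the exponent of periodicity for word equations [Mak77, KP96]. Unlike that bound, ours depends on $|z|$.

**Local indistinguishability.** Suppose that two unambiguous grammars generate different languages $L_1$ and $L_2$. On any long window of a shortest counterexample, no small finite automaton can separate $L_1\setminus L_2$ from $L_2\setminus L_1$, even statistically.

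### 1.2 Proof overview

#### The difficulty

To isolate a window, evaluate $f$ on block triangular matrices with diagonal blocks $U$, $W$ and $V$. The small block $W$ reads the window, while $U$ and $V$ read the prefix and the suffix. The prefix and suffix are of unknown length, so $U$ and $V$ must have unbounded dimension $n$. Bézout's inequality on the whole system then gives nothing.

#### Main ideas

Once the three diagonal blocks have been solved, the remaining equations are *linear*. This gives a closed form for the corner block as a rational function of the values $y_i(W)$. Everything that depends on $U$ and $V$ becomes a coefficient. We then apply Bézout's inequality only to the $m\times m$ block.

The degree of this rational function still grows with $n$, so a single entry does not give a uniform bound. We therefore view the corner block as an $n^2\times n^2$ operator and take its determinant. After clearing one denominator, the determinant has degree $O(s^2m^2n^2)$. We choose $U$ and $V$ to be cyclic shifts, so that each of the $n^2$ rows sees a copy of the window. The determinant then vanishes to order at least $n^2\ell$, and $n^2$ cancels.

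Reading derivatives from block triangular matrices is standard in noncommutative function theory [KV14]. Isolating words by automata with indeterminate weights is the technique of [BW05, AJMR19]. Lemma 2.1 is the usual Bézout zero estimate, of the same kind as the degree bound in [BCNSW23].

### Organization

Section 2 contains preliminaries. Section 3 derives the closed form and the resulting estimate. Section 4 proves the two theorems, and Section 5 gives the applications.

## 2 Preliminaries

**Notation.**

- For a tuple of matrices $X=(X_a)$ and a word $w=a_1\cdots a_r$, we write $X_w=X_{a_1}\cdots X_{a_r}$.
- A *generic* matrix has independent commuting indeterminates as entries.
- An *identity* of a matrix algebra is a polynomial that vanishes on its generic elements.
- The *order* of a nonzero commutative power series is its least total degree.
- $E_{i,j}$ is a matrix unit.

### 2.1 A zero estimate

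Consider a system of size $S$ over an alphabet $\Omega\supseteq\Sigma$. Let $W_a$ be a generic $m\times m$ matrix for $a\in\Sigma$, and let $W_a=0$ otherwise. The tuple $y(W)$ consists of $Sm^2$ power series in the entries of $W$.

**Lemma 2.1.** *Let $\mathbb F\supseteq\mathbb K$ be a field, and let $\Psi$ be a polynomial over $\mathbb F$ of degree at most $d$ in $Sm^2$ variables. If $\Psi(y(W))\ne0$, then its order is at most $d\cdot2^{Sm^2}$.*

*Proof.* We may assume that $\mathbb F$ is algebraically closed. Choose a point $W^0$ at which the lowest-degree form of $\Psi(y(W))$ is nonzero. Then the univariate series $\Psi(y(\tau W^0))$ has the same order.

In the affine space with coordinates $(\tau,B_1,\dots,B_S)$, consider the $Sm^2$ scalar equations

$$
B_i=\tau\sum_a c_{i,a}W^0_a+\sum_{j,k}c_{i,j,k}B_jB_k .
$$

Their Jacobian in $B$ at the origin is the identity. So exactly one irreducible component $\mathcal C$ of their zero set contains the origin. It is a curve, smooth at the origin, with local parameter $\tau$ and expansion $B=y(\tau W^0)$.

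The equations have degree at most two, so Bézout's inequality [Hei83] gives $\deg\mathcal C\le2^{Sm^2}$. The polynomial $\Psi$ does not vanish identically on $\mathcal C$. Its order at the origin is a local intersection multiplicity, and is therefore at most $d\cdot\deg\mathcal C$. ∎

### 2.2 End markers

Let $\#$ be a new letter, and put $\Omega=\Sigma\cup\{\#\}$. If $f=\sum_i\lambda_iy_i$ has size $s$, then $h=\#f\#$ has size $S=s+3$. Indeed, add the equations

$$
y_{s+1}=\#,\qquad y_{s+2}=\sum_{i\le s}\lambda_iy_iy_{s+1},\qquad y_{s+3}=y_{s+1}y_{s+2}.
$$

With the markers, every window has a letter on each side.

### 2.3 Chain sums

Let $W^1,\dots,W^r$ be independent copies of the tuple $W$. Fix letters $c_1,\dots,c_{r-1}$ and indices $\alpha_i,\beta_i\in[m]$. The corresponding *chain sum of $f$ with $r$ slots* is

$$
\sum_{z_1,\dots,z_r\in\Sigma^*}f(z_1c_1z_2\cdots c_{r-1}z_r)\prod_{i=1}^r\big(W^i_{z_i}\big)_{\alpha_i\beta_i}.
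$$

**Lemma 2.2.** *The component of $f$ of degree $d$ is not an identity of $T_{q,m}$ if and only if, for some $r\le q$, a chain sum with $r$ slots has a nonzero component of degree $d-r+1$.*

*Proof.* Evaluate the component on generic elements of $T_{q,m}$, and expand an entry in the variables of the off-diagonal blocks. A monomial in these variables, together with the chosen entry, specifies an increasing sequence of $r\le q$ blocks, the letters $c_i$, and the indices $\alpha_i,\beta_i$. Its coefficient is the component of degree $d-r+1$ of the corresponding chain sum. Every chain sum with $r\le q$ arises in this way. ∎

We define chain sums of $h=\#f\#$ by the same formula, allowing $c_i\in\Omega$ but keeping $z_i\in\Sigma^*$. In a nonzero term, the first and last slots are empty, and the first and last connecting letters are $\#$. Thus the nonzero chain sums of $h$ with $r+2$ slots are exactly the nonzero chain sums of $f$ with $r$ slots.

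## 3 An explicit formula for one window

Let $h$ have size $S$ over $\Omega$. Fix letters $a,b\in\Omega$ and indices $\alpha,\beta\in[m]$. For $u,v\in\Omega^*$, put

$$
\varphi_{u,v}=\sum_{z\in\Sigma^*}h(u\,a\,z\,b\,v)\,(W_z)_{\alpha\beta}\ \in\ \mathbb K[[W]].
$$

Let $\mathbb F\supseteq\mathbb K$ be a field, and let $U,V$ be tuples of $n\times n$ matrices with entries in $t\,\mathbb F[[t]]$. Define the $n^2\times n^2$ matrix

$$
\Theta=\sum_{u,v}\varphi_{u,v}\;U_u\otimes V_v^{\mathsf T}
$$

over $\mathbb F[[t,W]]$. Let $B=(B_1,\dots,B_S)$ be a tuple of generic $m\times m$ matrices.

**Lemma 3.1.** *There are matrices $P,Q$ over $\mathbb F[[t]]$, and a square matrix $M(B)$ of size $(Snm)^2$ over $\mathbb F[[t]][B]$, such that*

$$
\Theta=P\,M(y(W))^{-1}\,Q .
$$

*The entries of $M(B)$ have degree at most two in $B$, and $M(B)=I$ when $t=0$ and $B=0$.*

*Proof.* Let $e_i$ and $\epsilon_\alpha$ be the standard basis vectors in dimensions $n$ and $m$. For $i,j\in[n]$, put $Z=e_i\epsilon_\alpha^{\mathsf T}$ and $Z'=\epsilon_\beta e_j^{\mathsf T}$. Evaluate the system at

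$$
X_c=\begin{pmatrix}U_c&[c=a]\,Z&0\\0&W_c&[c=b]\,Z'\\0&0&V_c\end{pmatrix}.
$$

All series converge, because a nonzero product of blocks contains at most two off-diagonal factors. The upper right block of $h(X)$ is

$$
\sum_{u,v}\varphi_{u,v}\,U_u\,e_ie_j^{\mathsf T}\,V_v .
$$

Read as a vector, this is column $(i,j)$ of $\Theta$.

Write $Y_p^{12},Y_p^{23},Y_p^{13}$ for the off-diagonal blocks of $y_p(X)$. The diagonal blocks are $y_p(U)$, $y_p(W)$ and $y_p(V)$. Equation (1) gives

$$
\begin{aligned}
Y_p^{12}&=c_{p,a}Z+\sum_{k,l}c_{p,k,l}\big(y_k(U)Y_l^{12}+Y_k^{12}y_l(W)\big),\\
Y_p^{23}&=c_{p,b}Z'+\sum_{k,l}c_{p,k,l}\big(y_k(W)Y_l^{23}+Y_k^{23}y_l(V)\big),\\
Y_p^{13}&=\sum_{k,l}c_{p,k,l}\big(y_k(U)Y_l^{13}+Y_k^{13}y_l(V)+Y_k^{12}Y_l^{23}\big).
\end{aligned}
$$

The first two lines are linear systems of dimension $Snm$. Their matrices have the form $I-J_1(y(W))$ and $I-J_2(y(W))$. Here $J_1(B)$ and $J_2(B)$ are affine in $B$ over $\mathbb F[[t]]$, and both vanish when $t=0$ and $B=0$. Put

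$$
M(B)=(I-J_1(B))\otimes(I-J_2(B)).
$$

Let $Q$ send $e_i\otimes e_j$ to the tensor product of the right-hand sides $(c_{p,a}Z)_p$ and $(c_{p,b}Z')_p$. Then

$$
Y^{12}\otimes Y^{23}=M(y(W))^{-1}Q\,(e_i\otimes e_j).
$$

The third line is a linear system for $Y^{13}$. Its matrix is invertible over $\mathbb F[[t]]$, and its right-hand side is a fixed linear function of $Y^{12}\otimes Y^{23}$. Solving it, and taking the linear combination that defines $h$, gives a matrix $P$ that does not involve $W$. ∎

**Lemma 3.2 (Window estimate).** *Let $\delta$ be a nonzero minor of $\Theta$, of any size. Write $\delta=t^\kappa\delta_0+O(t^{\kappa+1})$ with $0\ne\delta_0\in\mathbb F[[W]]$. Then the order of $\delta_0$ is at most $2S^2n^2m^2\,2^{Sm^2}$.*

*Proof.* Let $P'$ and $Q'$ consist of the rows of $P$ and the columns of $Q$ used by the minor. Define

$$
N(t,B)=\det\begin{pmatrix}M(B)&Q'\\P'&0\end{pmatrix}.
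$$

Only $(Snm)^2$ rows involve $B$, so $N$ has degree at most $2(Snm)^2$ in $B$. By Lemma 3.1 and the Schur complement formula,

$$
N(t,y(W))=\pm\det M(y(W))\cdot\delta .
$$

The factor $\det M(y(W))$ has constant term $1$.

Let $\Psi(B)\in\mathbb F[B]$ be the coefficient of $t^\kappa$ in $N(t,B)$. Since $y(W)$ does not involve $t$, the series $\Psi(y(W))$ equals $\delta_0$ times a unit of $\mathbb F[[W]]$. Now apply Lemma 2.1. ∎

The bound depends neither on $\kappa$ nor on the entries of $U$ and $V$.

## 4 Bounds on shortest counterexamples

In this section $h=\#f\#$ and $S=s+3$. In both proofs we choose $U$ and $V$ so that a large submatrix of $\Theta$ has a *monomial matrix* as its leading coefficient in $t$. This means that there is exactly one nonzero entry in each row and column.

### 4.1 Windows

*Proof of Theorem 1.1.* Suppose that $|u_0|+\ell+|v_0|=D$ and that $\sum_{|z|=\ell}f(u_0zv_0)z$ is not an identity of $m\times m$ matrices. We show that $\ell\le C(s,m)$.

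Choose $\alpha,\beta$ so that the $(\alpha,\beta)$ entry of this polynomial at $W$ is nonzero. Write $\#u_0=u_1a$ and $v_0\#=bv_1$. Then $\varphi_{u_1,v_1}\ne0$ and $|u_1|+|v_1|=D-\ell$.

Let $p$ be the least value of $|u|+|v|$ over pairs with $\varphi_{u,v}\ne0$. Then $p\le D-\ell$. Among the pairs attaining $p$, let $p_2$ be the least value of $|v|$, and put $p_1=p-p_2$. The series $h$ has no words of length less than $D+2$. Hence every nonzero $\varphi_{u,v}$ with $|u|+|v|=p$ has order at least $D-p\ge\ell$.

Put $n=p+1$. Let $\mathbb F$ be obtained from $\mathbb K$ by adjoining indeterminates $\xi_{c,i}$ and $\eta_{c,j}$, for $c\in\Omega$ and $i,j\in\mathbb Z/n$. Set

$$
U_c=t^{\,n}\sum_i\xi_{c,i}E_{i,i+1},\qquad V_c=t^{\,n+1}\sum_j\eta_{c,j}E_{j,j+1}.
$$

A pair $(u,v)$ contributes to $\Theta$ in $t$-degree $n(|u|+|v|)+|v|$. Since $p_2<n$, the least degree that occurs is $np+p_2$. It comes exactly from the pairs with $|u|=p_1$ and $|v|=p_2$.

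All of these pairs induce the same shift of indices. So the coefficient $\Theta_0$ of $t^{np+p_2}$ is supported on a permutation. Its entries on that permutation are

$$
\theta_{i,j}=\sum_{|u|=p_1,\ |v|=p_2}\varphi_{u,v}\;\xi_{u,i}\,\eta_{v,j}\qquad(i,j\in\mathbb Z/n).
$$

Here $\xi_{u,i}=\prod_{r=1}^{p_1}\xi_{u_r,\,i+r-1}$, and $\eta_{v,j}$ is defined in the same way.

Because $p<n$, different pairs $(u,v)$ give different monomials in $\xi$ and $\eta$. Thus every $\theta_{i,j}$ is nonzero, and its order in $W$ is at least $\ell$. It follows that $\det\Theta_0$ is the leading coefficient of $\det\Theta$ and has order at least $n^2\ell$. Lemma 3.2 gives

$$
n^2\ell\le2S^2n^2m^2\,2^{Sm^2}.
$$

Hence $\ell\le C(s,m)$. ∎

### 4.2 Block triangular matrices

*Proof of Theorem 1.2.* Let $r$ be the least number of slots in a nonzero chain sum of $f$. By Lemma 2.2, $r\le q$. Let $\Delta$ be the least order of a nonzero chain sum with $r$ slots. By Lemma 2.2 again, it suffices to prove that $\Delta\le r\,C(s,m)$, since then

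$$
\Delta+r-1<q\,(C(s,m)+1).
$$

Put $R=r+2$. Chain sums of $h$ with fewer than $R$ slots vanish, and nonzero ones with $R$ slots have order at least $\Delta$. Choose a chain sum of $h$ with $R$ slots that contains a monomial of degree $\Delta$. Its first and last slots have degree zero. Fix another slot $i$, and let $d$ be the degree of this monomial in $W^i$. It is enough to show that $d\le C(s,m)$.

We use Section 3 with $a=c_{i-1}$, $b=c_i$ and $(\alpha,\beta)=(\alpha_i,\beta_i)$.

**The outer matrices.** Put $n=Rm$ and $L=R(\Delta+1)$, and index the blocks by $\mathbb Z/R$. Set

$$
\begin{aligned}
U_c&=t^{R}\sum_kE_{k,k}\otimes X^k_c+t^{L}\sum_kE_{k,k+1}\otimes Z^k_c,\\
V_c&=t^{R}\sum_kE_{k,k}\otimes \widetilde X^k_c+t^{L+1}\sum_kE_{k,k+1}\otimes \widetilde Z^k_c .
\end{aligned}
$$

The blocks $X^k_\#$ and $\widetilde X^k_\#$ are zero. All other blocks are independent generic $m\times m$ matrices, whose entries we adjoin to $\mathbb K$ to form $\mathbb F$.

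In each factor $U_u$, keep the rows with inner index $\alpha_1$ and the columns with inner index $\beta_{i-1}$. In each factor $V_v$, keep the rows with inner index $\alpha_{i+1}$ and the columns with inner index $\beta_R$. This selects an $R^2\times R^2$ submatrix $\Theta'$ of $\Theta$.

**Expanding the submatrix.** Expand an entry of $\Theta'$ according to the off-diagonal blocks used. Consider a term with $j$ such steps in $U$ and $j'$ such steps in $V$. It is a product of three factors:

- the power $t^{L(j+j')+j'}$;
- a monomial in the entries of $Z$ and $\widetilde Z$;
- a chain sum of $h$ with $j+j'+3$ slots, evaluated at $W$ in slot $j+2$ and at tuples $t^RX^k$ or $t^R\widetilde X^k$ in the other slots.

Terms with $j+j'<R-3$ vanish. Terms with $j+j'>R-3$ are divisible by $t^{L(R-2)}$.

Now suppose that $j+j'=R-3$. No block is revisited, so different slots carry independent variables. The family of chain sums that occur is the same for every pair of starting blocks, and it includes the chain sum chosen above.

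Define the *outer degree* of a monomial of such a chain sum to be its degree in the slots other than $W$. Let $p$ be the least outer degree that occurs, so that $p\le\Delta-d$. Among the terms attaining $p$, let $j_0$ be the least value of $j'$.

**The leading coefficient.** A monomial with $j+j'=R-3$ and outer degree $p'$ has $t$-degree $L(R-3)+Rp'+j'$. We have $j'<R$ and $Rp+j_0<L$. Therefore the least $t$-degree in $\Theta'$ is

$$
L(R-3)+Rp+j_0,
$$

and it comes exactly from the terms with $j+j'=R-3$, $p'=p$ and $j'=j_0$.

These terms all induce the same shift of block indices, so their sum $\Theta'_0$ is supported on a permutation. Different choices of connecting letters and intermediate indices give different monomials in $Z$ and $\widetilde Z$. Hence they cannot cancel, and all $R^2$ entries on the permutation are nonzero.

Every monomial of these chain sums has total degree at least $\Delta$. So each nonzero entry of $\Theta'_0$ has order at least $\Delta-p\ge d$ in $W$. Applying Lemma 3.2 to $\det\Theta'$ gives

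$$
R^2d\le2S^2(Rm)^2m^2\,2^{Sm^2},
$$

that is, $d\le C(s,m)$. ∎

## 5 Applications

### 5.1 Compressed counterexamples

**Corollary 5.1.** *Let $f$ have size $s$. Suppose that $f(z_1^{e_1}\cdots z_q^{e_q})\ne0$, where $1\le|z_i|\le m$ and $e_i\ge1$. Then $f$ has a counterexample of length less than $q(C(s,m)+1)$. In particular, a counterexample with $q$ runs implies one of length $q\cdot2^{O(s)}$.*

*Proof.* Build a weighted automaton with $q$ blocks of at most $m$ states. Block $i$ is a cycle that reads $z_i$ from its initial state. The edge closing the cycle has an indeterminate weight $x_i$, and the other edges have weight $1$. For $i<q$, add a copy of the closing edge, also of weight $x_i$, that ends at the initial state of block $i+1$.

After padding with zeros, the transition matrices lie in $T_{q,m}$. Evaluate $f$ on them, and take the entry from the initial state of block $1$ to that of block $q$. The coefficient of $\prod_ix_i^{e_i}$ in this entry is $f(z_1^{e_1}\cdots z_q^{e_q})\ne0$. So the component of $f$ containing this word is not an identity of $T_{q,m}$, and Theorem 1.2 applies. ∎

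### 5.2 Finite automata on a window

**Corollary 5.2.** *Let $f$, $D$, $u$, $v$ and $\ell>C(s,m)$ be as in Theorem 1.1. For every deterministic, possibly partial, finite automaton $\mathcal A$ with at most $m$ states,*

$$
\sum_{z\in\Sigma^\ell\cap L(\mathcal A)}f(uzv)=0 .
$$

*Proof.* Evaluate the identity of Theorem 1.1 on the transition matrices of $\mathcal A$. Then sum the entries from the initial state to the accepting states. ∎

For unambiguous grammars generating $L_1$ and $L_2$, take $\mathbb K=\mathbb Q$. The corollary says that $\mathcal A$ accepts equally many windows $z$ with $uzv\in L_1\setminus L_2$ and with $uzv\in L_2\setminus L_1$.

**Corollary 5.3.** *If a shortest counterexample of a series of size $s$ contains a factor $z^e$ with $z$ nonempty, then $e|z|\le C(s,|z|)$.*

*Proof.* Write the counterexample as $uz^ev$. The language $z^*$ has a partial deterministic automaton with $|z|$ states, and $z^e$ is its only word of length $e|z|$. If $e|z|>C(s,|z|)$, then Corollary 5.2 gives $f(uz^ev)=0$, a contradiction. ∎

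## 6 Open questions

1. **Decidability.** By Theorem 1.1, a long shortest counterexample forces its windows to be matrix identities at a whole range of scales. Can one compute a value $m(s)$ at which this becomes impossible for series of size $s$? This would decide multiplicity equivalence.

2. **Dependence on the period.** Can the exponent $e$ in Corollary 5.3 be bounded by a computable function of $s$ alone, as it can for word equations?
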